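\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}

\newcommand{\ov}{\overline}
\newcommand{\cH}{\mathcal H}

\title{Lines in 3-uniform hypergraphs\\ with four-vertex restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two distinct vertices $x$ and $y$ of a 3-uniform hypergraph $H=(V,E)$ generate the \emph{line}
$$\ov{xy}:=\{x,y\}\cup\{z\in V:\{x,y,z\}\in E\}.$$
The hypergraph has the \emph{De Bruijn--Erd\H{o}s property} if $V$ is a line or there are at least $|V|$ lines.

Beaudou, Bondy, Chen, Chiniforooshan, Chudnovsky, Chv\'atal, Fraiman and Zwols found three restrictions on the number of hyperedges induced by four vertices that force this property. They asked about the two remaining ones: that every four vertices induce at least two hyperedges, and that every four vertices induce one, two or four hyperedges.

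We answer both questions. The first restriction allows hypergraphs on $n$ vertices with only $n^{o(1)}$ lines, none equal to $V$. The second forces the De Bruijn--Erd\H{o}s property, and near-pencils are the only extremal hypergraphs. This completes the classification of the restrictions of this kind.
\end{abstract}

\section{Introduction}

All our hypergraphs are finite and 3-uniform, and have at least two vertices. We write $xy$ and $xyz$ for sets of two and three distinct vertices. In a hypergraph $H=(V,E)$, the \emph{line} generated by the pair $xy$ is
$$\ov{xy}=\{x,y\}\cup\{z\in V: xyz\in E\}\quad(\text{see \cite{CC}}).$$
A line equal to $V$ is \emph{universal}, and $\ell(H)$ stands for the number of distinct lines. We say that $H$ has the \emph{De Bruijn--Erd\H{o}s property} if it has a universal line or $\ell(H)\geq |V|$.

The name comes from the theorem of De Bruijn and Erd\H{o}s \cite{dbe}, which gives this property when every two vertices lie in exactly one line. The bound $|V|$ is attained by \emph{near-pencils}. These are the hypergraphs on at least three vertices whose hyperedges are all the triples avoiding one given vertex.

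Chen and Chv\'atal \cite{CC} conjectured that the property holds whenever $E$ is the set of collinear triples of a metric space. This is still open; Huang \cite{Huang} proved that a metric space on $n$ points with no universal line has $\Omega(n^{2/3})$ lines. For general hypergraphs the property fails. A construction in \cite{CC} has no universal line and only $2^{O(\sqrt{\lg n})}$ lines, where $\lg$ is the logarithm to base two. A lower bound of $(2-o(1))\lg n$ was obtained in \cite{ABC}.

Beaudou et al. \cite{BBC} observed that the hypothesis of the De Bruijn--Erd\H{o}s theorem is a local one: it says that no four vertices induce two or three hyperedges. They then studied which other conditions of this form are sufficient. For $S\subseteq\{0,1,2,3,4\}$, let $\cH(S)$ be the class of hypergraphs in which the number of hyperedges induced by any four vertices belongs to $S$.

\begin{theorem}[Beaudou et al. \cite{BBC}]\label{t:known}
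If $S$ is one of $\{0,1,3,4\}$, $\{0,2,4\}$ and $\{0,1,2,3\}$, then every hypergraph in $\cH(S)$ has the De Bruijn--Erd\H{o}s property.
\end{theorem}

The construction of \cite{CC} lies in $\cH(\{0,1,2,4\})$. Hence the minimal undecided sets are $\{2,3,4\}$ and $\{1,2,4\}$. The following two questions were posed in \cite{BBC}; see also Chv\'atal's survey \cite{survey}.

\begin{question}[\cite{BBC}]\label{q:dense}
Does every hypergraph in $\cH(\{2,3,4\})$ have the De Bruijn--Erd\H{o}s property?
\end{question}

\begin{question}[\cite{BBC}]\label{q:main}
Does every hypergraph in $\cH(\{1,2,4\})$ have the De Bruijn--Erd\H{o}s property?
\end{question}

In this work we settle both questions. Our main result, Theorem \ref{t:main}, answers Question \ref{q:main} in the affirmative: a hypergraph in $\cH(\{1,2,4\})$ with $n$ vertices and no universal line has at least $n$ lines, and it has more unless it is a near-pencil.

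The answer to Question \ref{q:dense} is negative. In Theorem \ref{t:dense} we modify the construction of \cite{CC} to obtain a counterexample on $71$ vertices, and counterexamples with at most $2^{\sqrt{\lg n\lg\lg n}}$ lines for all large $n$. By Huang's bound, the large ones do not come from metric spaces. Together, the two answers give a dichotomy (Corollary \ref{c:all}): for every $S$, either all members of $\cH(S)$ have the De Bruijn--Erd\H{o}s property, or there are members with $n^{o(1)}$ lines and no universal line.

The proof of the main result is modelled on Erd\H{o}s's deduction of the planar case from the Sylvester--Gallai theorem \cite{Erdos}, in which one deletes a point of a two-point line. Here the role of such a point is played by a \emph{pivot} of a line, that is, a vertex that belongs to every pair generating the line. We prove that, in $\cH(\{1,2,4\})$, some line has a pivot whenever no line is universal.

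It is convenient to work with the triples that are not hyperedges, which we call \emph{triangles}. A vertex $z$ \emph{separates} the pair $xy$ if $xyz$ is a triangle. The set of these vertices is
$$N(xy):=V\setminus\ov{xy}.$$
Thus $H$ has no universal line exactly when every pair is separated by some vertex.

\section{Hypergraphs with one, two or four hyperedges on every four vertices}

Throughout this section $H=(V,E)$ belongs to $\cH(\{1,2,4\})$ and $n=|V|$. In terms of triangles, the hypothesis consists of two rules, which are inherited by induced subhypergraphs:
\begin{itemize}
\item[(R1)] no four vertices contain exactly one triangle;
\item[(R2)] no four vertices contain four triangles.
\end{itemize}
We often use them in the following form.

\begin{lemma}\label{l:rules}
Let $a,b,q,r$ be distinct vertices.
\begin{enumerate}[(i)]
\item If exactly one of $q,r$ separates $ab$, then at least one of $a,b$ is in $N(qr)$.
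\item If both $q$ and $r$ separate $ab$, then at most one of $a,b$ is in $N(qr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are (R1) and (R2) applied to $\{a,b,q,r\}$.
\end{proof}

A set $W$ of vertices is \emph{complete} if all its triples are hyperedges. For instance, the union of two disjoint pairs generating the same line is complete.

Let $W$ be complete and let $q\notin W$. If $a,b,c\in W$ are distinct and $qab$, $qbc$ are hyperedges, then so is $qac$, by (R1). Hence $q$ defines a partition $\pi_q$ of $W$, in which two vertices lie in different blocks exactly when $q$ separates them. We write partitions by listing their blocks, as in $\pi_q=ab|c|d$. The set $W$ will always be clear from the context.

The next two lemmas describe what a partition into two pairs forces on the other partitions.

\begin{lemma}\label{l:blocks}
Let $W=\{a,b,c,d\}$ be complete and let $q,r\notin W$. Suppose that $\pi_q=ab|cd$ and that $r$ separates both $ab$ and $cd$. Then $\pi_r$ consists of two singletons and one pair $xy$, with $x\in\{a,b\}$ and $y\in\{c,d\}$. Moreover, $N(qr)\cap W=\{x,y\}$.
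\end{lemma}

\begin{proof}
By Lemma \ref{l:rules}(i), the set $N(qr)$ contains some $x\in\{a,b\}$ and some $y\in\{c,d\}$. Write $\{a,b\}=\{x,x'\}$ and $\{c,d\}=\{y,y'\}$. Since $q$ separates $xy$, Lemma \ref{l:rules}(ii) shows that $r$ does not. So $xy$ is a block of $\pi_r$.

The pairs $x'y$ and $xy'$ are then separated by both $q$ and $r$, which gives $x',y'\notin N(qr)$. As $q$ separates $x'y'$, Lemma \ref{l:rules}(i) shows that $r$ separates it too.
\end{proof}

\begin{lemma}\label{l:witness}
Assume that $H$ has no universal line. Let $zy$ and $pu$ be disjoint pairs generating the same line $M$, and let $W=\{z,y,p,u\}$. If some $q\notin W$ has $\pi_q=yu|zp$, then there is $w\notin M$ with
$$\pi_w=yp|u|z\qquad\text{or}\qquad\pi_w=uz|y|p.$$
\end{lemma}

\begin{proof}
Choose $r\in N(yu)$ and $r'\in N(zp)$. Both are outside $W$, because $W$ is complete. If one of them were in $M$, its partition would be $zy|pu$, contrary to Lemma \ref{l:blocks}. Hence $r,r'\notin M$, so each of them separates $zy$ and $pu$.

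Suppose that $r$ does not separate $zp$ and $r'$ does not separate $yu$. Then $\pi_r=y|u|zp$ and $\pi_{r'}=yu|z|p$. By Lemma \ref{l:rules}(i), the set $N(rr')$ contains one of $y,u$ and one of $z,p$. These two vertices are separated by both $r$ and $r'$, which contradicts Lemma \ref{l:rules}(ii).

Therefore some $w\in\{r,r'\}$ separates both $yu$ and $zp$. It also separates $zy$ and $pu$, so Lemma \ref{l:blocks} leaves only the two stated partitions.
\end{proof}

\subsection{Lines with a pivot}

We now prove our substitute for the Sylvester--Gallai theorem. We first examine a maximal line with no pivot.

\begin{lemma}\label{l:three}
Let $L\neq V$ be a line that is maximal under inclusion and has no pivot, and let $Z=V\setminus L$. Then there is a hyperedge $y_1y_2y_3$ such that $\ov{y_1y_2}=L$, every vertex of $Z$ separates each of the three pairs $y_iy_j$, and one of the following holds:
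\begin{enumerate}[(a)]
\item $\ov{y_1y_3}=\ov{y_2y_3}=L$;
\item $y_3$ separates no pair of vertices of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the pairs generating $L$ intersect pairwise then, having no common vertex, they are the three pairs of a triple. This triple satisfies (a).

So let $ab$ and $cd$ be disjoint pairs generating $L$, and put $W=\{a,b,c,d\}$. If both $\ov{ac}$ and $\ov{bc}$ contain $L$, then they are equal to $L$ by maximality, and $abc$ satisfies (a). Otherwise, some $q\in L$ separates $ac$ or $bc$. Then $q\notin W$ and $\pi_q=ab|cd$. Every $z\in Z$ separates $ab$ and $cd$. By Lemma \ref{l:blocks}, the partition $\pi_z$ consists of two singletons and the pair
$$P_z:=N(qz)\cap W.$$

We claim that $P_z$ does not depend on $z$. Suppose that $P_z\neq P_p$ for some $z,p\in Z$. By Lemma \ref{l:rules}(i), the set $N(zp)$ meets both $P_z$ and $P_p$. By Lemma \ref{l:rules}(ii), it does not meet both $P_z\setminus P_p$ and $P_p\setminus P_z$. By symmetry, assume that it avoids $P_z\setminus P_p$. Then $P_z=\{x,y\}$, where $x\in P_p\cap N(zp)$ and $y\notin P_p\cup N(zp)$. The triples $xqz$, $xqp$ and $xzp$ are triangles, so $qzp$ is a hyperedge by (R2). But then $yqz$ is the only triangle in $\{y,q,z,p\}$, contrary to (R1). This proves the claim.

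We may thus assume that $\pi_z=ac|b|d$ for all $z\in Z$. Let $z,p\in Z$ be distinct. For $x\in\{b,d\}$ the triples $xqz$ and $xqp$ are hyperedges. By (R1), $xzp$ is a triangle if and only if $qzp$ is one. So $N(zp)$ contains both of $b,d$ or neither of them, and Lemma \ref{l:rules}(ii) excludes the first option. Hence $(y_1,y_2,y_3)=(b,a,d)$ satisfies (b).
\end{proof}

\begin{proposition}\label{p:pivot}
If $H$ has no universal line, then some line of $H$ has a pivot.
\end{proposition}

\begin{proof}
Suppose that no line has a pivot. Take a maximal line $L$, and let $Z,y_1,y_2,y_3$ be as in Lemma \ref{l:three}. By Lemma \ref{l:rules}(ii),
\begin{equation}\label{e:one}
\text{each pair of vertices of $Z$ is separated by at most one of $y_1,y_2,y_3$.}
\end{equation}
Let $z\in Z$ be arbitrary and let $M=\ov{zy_1}$. Note that $y_2,y_3\notin M$.

\medskip
\emph{Step 1: two disjoint pairs generating $M$.}
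Every pair generating $M$ meets $N(y_1y_2)=Z$. This is clear if the pair contains $y_1$. Otherwise it follows from Lemma \ref{l:rules}(i), since $y_2$ separates the pair and $y_1$ does not. By (\ref{e:one}), no such pair is contained in $Z$. So each pair generating $M$ has one vertex in $Z$ and one in $L$.

Since $z$ is not a pivot, $M=\ov{pu}$ for some $p\in Z\setminus\{z\}$ and $u\in L$. Suppose that $u=y_1$. Since $y_1$ is not a pivot either, $M=\ov{p'u'}$ for some $p'\in Z$ and $u'\in L\setminus\{y_1\}$, and $p'u'$ is disjoint from one of $zy_1$ and $py_1$. Thus, after possibly changing $z$, but not $M$, we have
$$M=\ov{zy_1}=\ov{pu},\qquad z,p\in Z,\quad z\neq p,\quad u\in L\setminus\{y_1\}.$$
From now on, partitions refer to the complete set $W=\{z,y_1,p,u\}$.

Both $y_2$ and $y_3$ separate $pu$, and $p$ separates $y_2y_3$. So $uy_2y_3$ is a hyperedge by (R2). The triples $uy_1y_2$ and $y_1y_2y_3$ are hyperedges too, and hence so is $uy_1y_3$, by (R1). As $y_2$ and $y_3$ separate $zy_1$ and $pu$, we get that
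\begin{equation}\label{e:block}
y_1u\text{ is a block of both }\pi_{y_2}\text{ and }\pi_{y_3}.
\end{equation}

We may assume that $y_3$ does not separate $zp$. In case (b) this is given. In case (a) it follows from (\ref{e:one}), after exchanging $y_2$ and $y_3$ if necessary. So $\pi_{y_3}=y_1u|zp$, and Lemma \ref{l:witness} provides a vertex $w\notin M$ with
$$\pi_w=y_1p|u|z\qquad\text{or}\qquad\pi_w=uz|y_1|p.$$
By (\ref{e:block}), $w\notin\{y_2,y_3\}$. By Lemma \ref{l:blocks}, $N(wy_3)\cap W$ is the two-vertex block of $\pi_w$.

\medskip
\emph{Step 2: the second partition is impossible.}
Suppose that $\pi_w=uz|y_1|p$. Then $wy_1y_3$ and $wpy_3$ are hyperedges, and $wzy_3$ is a triangle. In case (a) the first of these facts gives $w\in L$, and in case (b) the last one does. So $wy_1y_2$ is a hyperedge, and (R1) applied to $\{w,y_1,y_2,y_3\}$ shows that $wy_2y_3$ is a hyperedge.

By (\ref{e:block}), each of $y_1u$ and $uz$ is separated by exactly one of $w,y_2$, while $y_1z$ is separated by both. Lemma \ref{l:rules} therefore gives $u\in N(wy_2)$. Since $pu$ is separated by both $w$ and $y_2$, it follows that $wpy_2$ is a hyperedge. Now $py_2y_3$ is the only triangle in $\{w,p,y_2,y_3\}$, contrary to (R1).

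\medskip
\emph{Step 3: the vertex $w$ lies in $Z$.}
We now have $\pi_w=y_1p|u|z$. Each of $y_1u$ and $y_1p$ is separated by exactly one of $w,y_2$, while $pu$ is separated by both. So $y_1\in N(wy_2)$ by Lemma \ref{l:rules}, that is, $w\in Z$. Since $y_3$ separates $pw$, case (b) cannot occur.

We are thus in case (a), where $y_1,y_2,y_3$ play symmetric roles. We have found a vertex of $Z$ outside $M$, and $M$ was defined from an arbitrary vertex of $Z$. Consequently,
\begin{equation}\label{e:out}
Z\not\subseteq\ov{xy_i}\quad\text{for all $x\in Z$ and all $i\in\{1,2,3\}$.}
\end{equation}

\emph{Step 4: four triangles.}
By (\ref{e:one}), the only $y_i$ that separates $zw$ is $y_1$, and the only one that separates $pw$ is $y_3$. As $zpy_1$ is a hyperedge, (R1) applied to $\{z,p,w,y_1\}$ shows that $zpw$ is a triangle. Then (R1) applied to $\{z,p,w,y_2\}$ shows that $y_2$ separates $zp$.

By (\ref{e:out}), there is $v\in Z$ such that $y_3$ separates $zv$. In particular $v\neq p$. Among the $y_i$, only $y_2$ separates $zp$ and only $y_3$ separates $zv$. If $zpv$ were a hyperedge, (R1) would force both $y_2$ and $y_3$ to separate $pv$, contrary to (\ref{e:one}). So $zpv$ is a triangle. Applying (R1) to $\{z,p,v,y_1\}$, we see that $y_1$ separates $pv$. Hence $pvy_3$ is a hyperedge, by (\ref{e:one}).

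Both $z$ and $v$ belong to $\ov{zy_1}=\ov{pu}$, so $zpu$ and $vpu$ are hyperedges. We use (R1) twice more:
\begin{itemize}
\item in $\{z,p,v,u\}$ the triple $zpv$ is a triangle, so $zvu$ is a triangle;
\item in $\{p,v,u,y_3\}$ the triple $puy_3$ is a triangle, so $vuy_3$ is a triangle.
\end{itemize}
Finally, $zvy_3$ is a triangle by the choice of $v$, and $zuy_3$ is a triangle by (\ref{e:block}). So $\{z,v,u,y_3\}$ contains four triangles, contrary to (R2).
\end{proof}

\subsection{Proof of the main result}

Deleting a vertex $z$ creates a universal line when $z$ is the only vertex separating some pair. In that situation we pass to a different subhypergraph.

\begin{proposition}\label{p:reduce}
Assume that $H$ has no universal line and is not a near-pencil, and that some pair is separated by exactly one vertex. Then $H$ has an induced subhypergraph $H'$ on $k$ vertices, with $3\leq k<n$ and with no universal line, such that
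$$\ell(H)-n\geq \ell(H')-k+1.$$
\end{proposition}

\begin{proof}
Let $z$ be the only vertex separating some pair, and let $U=V\setminus\{z\}$. Call $a,b\in U$ \emph{equivalent} if $a=b$ or $N(ab)=\{z\}$. This relation is transitive. Indeed, let $a,b,c$ be distinct, with $N(ab)=N(bc)=\{z\}$. Then $abc$ is a hyperedge and (R1) gives $N(ac)\subseteq\{z\}$. Equality holds because no line is universal.

A triple in $U$ with two equivalent vertices is a hyperedge. By (R1), replacing a vertex of any other triple in $U$ by an equivalent vertex does not change whether the triple is a hyperedge. Hence, for distinct $a,b\in U$, the set $\ov{ab}\cap U$ is a union of equivalence classes, and it depends only on the classes of $a$ and $b$.

Let $k$ be the number of classes, and let $H'$ be induced by one vertex from each class. Since $H$ is not a near-pencil, $k\geq 2$. Two non-equivalent vertices are separated by a vertex of $U$, which must lie in a third class. So $k\geq 3$ and $H'$ has no universal line.

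Call a line of $H$ \emph{old} if it is generated by a pair in $U$. The intersections of the old lines with $U$ take at least $\ell(H')+1$ values: one for each line of $H'$, and the set $U$ itself. Call a class \emph{big} if it has at least two vertices; there is at least one big class. If $a$ lies in a big class $C$, then $\ov{za}\cap C=\{a\}$. So $\ov{za}$ is not old, and we call such a line \emph{new}.

If there is only one big class $C$, then there are $|C|=n-k$ new lines. Hence $\ell(H)\geq\ell(H')+1+n-k$, as required.

Suppose now that there are $j\geq 2$ big classes. Take pairs $ab\subseteq C$ and $cd\subseteq D$ in two distinct big classes. The set $\{a,b,c,d\}$ is complete, and a vertex $q\in U$ separating $ac$ has $\pi_q=ab|cd$. Lemma \ref{l:blocks}, with $r=z$, shows that
\begin{equation}\label{e:cross}
\text{exactly one of $zac$, $zad$, $zbc$, $zbd$ is a hyperedge.}
\end{equation}
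We draw three consequences.

First, every big class has exactly two vertices, and so $n=k+j+1$. Indeed, for $x\in C$ put $f(x)=|\ov{zx}\cap\{c,d\}|$. By (\ref{e:cross}), $f(x)+f(x')=1$ for all distinct $x,x'\in C$, which is impossible if $|C|\geq 3$.

Second, the lines $\ov{ac},\ov{ad},\ov{bc},\ov{bd}$ have the same intersection with $U$, but exactly one of them contains $z$. So there are at least $\ell(H')+2$ old lines.

Third, there are at least $j$ new lines. To see this, form a multigraph $\Gamma$ whose vertices are the new lines, with one edge joining $\ov{za}$ and $\ov{zb}$ for each big class $\{a,b\}$. Given a big class $D$, colour each vertex of $\Gamma$ according to whether it meets $D$. The two ends of the edge $D$ get the same colour. By (\ref{e:cross}), the two ends of every other edge get different colours. So a cycle of $\Gamma$ is odd if it contains the edge $D$, and even otherwise. As this holds for every $D$, any cycle contains all the edges. Deleting one edge of $\Gamma$ therefore leaves a forest with $j-1$ edges, and $\Gamma$ has at least $j$ vertices.

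Altogether, $\ell(H)\geq\ell(H')+2+j=\ell(H')+1+n-k$.
\end{proof}

We can now answer Question \ref{q:main}.

\begin{theorem}\label{t:main}
Let $H\in\cH(\{1,2,4\})$ have $n$ vertices and no universal line. Then
$$\ell(H)\geq n,$$
with equality if and only if $H$ is a near-pencil.
\end{theorem}

\begin{proof}
We use induction on $n$. A near-pencil has exactly $n$ lines. The absence of a universal line gives $n\geq 3$, and for $n=3$ it makes $H$ a near-pencil. So let $n\geq 4$ and assume that $H$ is not a near-pencil. We must prove that $\ell(H)\geq n+1$.

If some pair is separated by exactly one vertex, this follows from Proposition \ref{p:reduce} and the induction hypothesis applied to $H'$. We may thus assume that $|N(ab)|\geq 2$ for every pair $ab$.

By Proposition \ref{p:pivot}, some line $L$ has a pivot $z$. Each line of $H-z$ is the intersection of $V\setminus\{z\}$ with a line of $H$ generated by a pair avoiding $z$, and no such pair generates $L$. Hence
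$$\ell(H)\geq\ell(H-z)+1.$$

By our assumption, $H-z$ has no universal line. It is not a near-pencil either. Otherwise $V\setminus\{z,q\}$ would be complete for some $q\neq z$. Two vertices $a,b\in N(zq)$ would then satisfy $N(ab)\subseteq\{z,q\}$, and so $N(ab)=\{z,q\}$, contrary to (R2). The induction hypothesis now gives $\ell(H-z)\geq n$, and therefore $\ell(H)\geq n+1$.
\end{proof}

\section{Hypergraphs with at least two hyperedges on every four vertices}

We begin by recalling the hypergraphs of Chen and Chv\'atal \cite[Section 2]{CC}. Their vertices are the \emph{positions} $1,\ldots,j$ and a set of words of length $j$. The hyperedges are the triples of positions, the triples of words, and the triples $\{i,y,y'\}$ such that the words $y$ and $y'$ agree in position $i$. Four vertices, of which $0,1,2,3$ or $4$ are positions, induce respectively
$$4,\qquad 1,\ 2\text{ or }4,\qquad 0,\ 1\text{ or }2,\qquad 1,\qquad 4$$
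hyperedges. So their result can be stated as follows.

\begin{theorem}[Chen and Chv\'atal \cite{CC}]\label{t:cc}
For every large $n$, some hypergraph in $\cH(\{0,1,2,4\})$ has $n$ vertices, no universal line and $2^{O(\sqrt{\lg n})}$ lines.
\end{theorem}

A hypergraph lies in $\cH(\{2,3,4\})$ when every four vertices contain at most two triangles. In particular, no vertex may separate all three pairs of a triple, as a position may do above. We therefore replace each position by several vertices, each separating the edges of a bipartite graph. For this we use the classical decomposition of a complete graph according to the first bit in which two strings differ.

The pairs formed by these new vertices must be separated too. This is done by a well-known system: the triples of vertices of a regular odd polygon that surround its centre (see \cite{FF}).

\begin{lemma}\label{l:polygon}
For every odd $k\geq 3$ there is a family $\mathcal T_k$ of triples of $\mathbb Z_k$ such that every pair lies in a member of $\mathcal T_k$ and every four elements contain at most two members of $\mathcal T_k$.
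\end{lemma}

\begin{proof}
Write $k=2m+1$. Consider the tournament on $\mathbb Z_k$ with arcs $a\to a+d$ for $1\leq d\leq m$, and let $\mathcal T_k$ consist of its cyclic triples. The arc $a\to a+d$ lies in the cyclic triple $\{a,a+d,a+d+m\}$. A subtournament on four vertices with out-degrees $d_1,\ldots,d_4$ has $4-\sum_i\binom{d_i}{2}$ cyclic triples. This number is at most two, because $\sum_i\binom{d_i}{2}\geq\sum_i(d_i-1)=2$.
\end{proof}

\begin{proposition}\label{p:construction}
Let $h,j\geq 2$ be integers and let $k$ be the odd number in $\{hj,hj+1\}$. If $2^h\leq n-k\leq 2^{hj}$, then there is $H\in\cH(\{2,3,4\})$ with $n$ vertices, no universal line, and
$$\ell(H)\leq (h+1)^j-1+j\,(2^{h+1}-2)+\binom k2.$$
\end{proposition}

\begin{proof}
Let $B=\{0,1\}^h$. Choose a set $Y\subseteq B^j$ of $n-k$ words $y=(y_1,\ldots,y_j)$ that contains the $2^h$ constant words $(b,\ldots,b)$. For $1\leq i\leq j$ and $1\leq r\leq h$, let $G_{i,r}$ be the graph on $Y$ in which $y$ and $y'$ are adjacent when $y_i$ and $y_i'$ agree in their first $r-1$ bits and differ in bit $r$. This graph is bipartite. Every word has a constant word among its neighbours in $G_{i,r}$, and every two distinct words are adjacent in some $G_{i,r}$.

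Let $Z$ be a copy of $\mathbb Z_k$ disjoint from $Y$. To each $z\in Z$ assign one of the graphs $G_{i,r}$, denoted by $G_z$, so that all $hj$ graphs are used. Let $H$ be the hypergraph on $Y\cup Z$ whose triangles are
\begin{itemize}
\item the triples $zyy'$ with $z\in Z$ and $yy'$ an edge of $G_z$, and
\item the triples of $Z$ that belong to $\mathcal T_k$.
\end{itemize}

Consider four vertices, $t$ of which are in $Z$. For $t=0$ they contain no triangle. For $t=1$ they contain at most two, since each $G_z$ is bipartite. For $t=2$ or $t=3$ they contain at most two, since no triangle has exactly two vertices in $Z$. For $t=4$ they contain at most two by Lemma \ref{l:polygon}. So $H\in\cH(\{2,3,4\})$.

It remains to check that the sets $N(ab)$ are non-empty, and to count them.
\begin{itemize}
\item For distinct $y,y'\in Y$, the set $N(yy')$ is a non-empty subset of $Z$. It is determined by recording, for each $i$, either the first bit in which $y_i$ and $y_i'$ differ or the fact that $y_i=y_i'$. There are at most $(h+1)^j-1$ such sets.
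\item For $z\in Z$ and $y\in Y$, the set $N(zy)$ is the neighbourhood of $y$ in $G_z$, which is non-empty. If $G_z=G_{i,r}$, it is determined by $i$, $r$ and the first $r$ bits of $y_i$. There are at most $j\sum_{r=1}^h2^r=j(2^{h+1}-2)$ such sets.
\item For distinct $z,z'\in Z$, the set $N(zz')$ is non-empty by Lemma \ref{l:polygon}. There are at most $\binom k2$ such sets.
\end{itemize}
Adding these three bounds completes the proof.
\end{proof}

This answers Question \ref{q:dense}.

\begin{theorem}\label{t:dense}
The class $\cH(\{2,3,4\})$ contains a hypergraph with $71$ vertices, no universal line and at most $64$ lines. For every large $n$, it contains a hypergraph with $n$ vertices, no universal line and at most $2^{\sqrt{\lg n\,\lg\lg n}}$ lines.
\end{theorem}

\begin{proof}
For the first statement, apply Proposition \ref{p:construction} with $h=3$, $j=2$, $k=7$ and $n=71$. The bound is $15+28+21=64$.

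For the second statement, take
$$h=\left\lceil\sqrt{\tfrac12\lg n\,\lg\lg n}\,\right\rceil\qquad\text{and}\qquad j=\left\lceil\frac{\lg n}{h}\right\rceil.$$
Then $k=O(\lg n)$, and $2^h\leq n-k\leq 2^{hj}$ for large $n$. Since $\lg(h+1)=(\frac12+o(1))\lg\lg n$, we have $j\lg(h+1)=(1+o(1))h$. The bound of Proposition \ref{p:construction} is therefore $2^{(1+o(1))h}$, which is at most $2^{\sqrt{\lg n\,\lg\lg n}}$ for large $n$.
\end{proof}

\subsection{Arbitrary sets of allowed values}

We can now decide every set $S$.

\begin{coro}\label{c:all}
Let $S\subseteq\{0,1,2,3,4\}$. If $S$ contains $\{2,3,4\}$ or $\{0,1,2,4\}$ then, for every large $n$, some hypergraph in $\cH(S)$ has $n$ vertices, no universal line and $n^{o(1)}$ lines. Otherwise, every hypergraph in $\cH(S)$ has the De Bruijn--Erd\H{o}s property.
\end{coro}

\begin{proof}
The first statement follows from Theorems \ref{t:cc} and \ref{t:dense}. Suppose that $S$ contains neither set. If $2\notin S$ or $4\notin S$, then Theorem \ref{t:known} applies. If $2,4\in S$, then $3\notin S$ and one of $0,1$ is missing from $S$. Hence $S\subseteq\{0,2,4\}$ or $S\subseteq\{1,2,4\}$. The first case is covered by Theorem \ref{t:known} and the second by Theorem \ref{t:main}.
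\end{proof}

\begin{thebibliography}{9}

\bibitem{ABC}
P. Aboulker, A. Bondy, X. Chen, E. Chiniforooshan, V. Chv\'atal and P. Miao,
Number of lines in hypergraphs,
\emph{Discrete Applied Mathematics} \textbf{171} (2014), 137--140.

\bibitem{BBC}
L. Beaudou, A. Bondy, X. Chen, E. Chiniforooshan, M. Chudnovsky, V. Chv\'atal, N. Fraiman and Y. Zwols,
Lines in hypergraphs,
\emph{Combinatorica} \textbf{33} (2013), 633--654.

\bibitem{CC}
X. Chen and V. Chv\'atal,
Problems related to a de Bruijn--Erd\H{o}s theorem,
\emph{Discrete Applied Mathematics} \textbf{156} (2008), 2101--2108.

\bibitem{survey}
V. Chv\'atal,
A De Bruijn--Erd\H{o}s theorem in graphs?,
in \emph{Graph Theory: Favorite Conjectures and Open Problems 2}, Springer, 2018. arXiv:1812.06288.

\bibitem{dbe}
N. G. De Bruijn and P. Erd\H{o}s,
On a combinatorial problem,
\emph{Indagationes Mathematicae} \textbf{10} (1948), 421--423.

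\bibitem{Erdos}
P. Erd\H{o}s,
Problem 4065,
\emph{American Mathematical Monthly} \textbf{50} (1943), 65.

\bibitem{FF}
P. Frankl and Z. F\"uredi,
An exact result for 3-graphs,
\emph{Discrete Mathematics} \textbf{50} (1984), 323--328.

\bibitem{Huang}
C. Huang,
Improved lower bound towards Chen--Chv\'atal conjecture,
arXiv:2310.15058, 2023.

\end{thebibliography}
\end{document}
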